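\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\diamondqed}{\renewcommand{\qedsymbol}{$\diamond$}}

\begin{document}

\title[Distributive congruence lattices]{Distributive Congruence Lattices\\ and Maltsev Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an idempotent Maltsev condition is compatible with every distributive algebraic congruence lattice if and only if it holds in semilattices. A single distributive algebraic lattice, with the optimal number $\aleph_2$ of compact elements, is omitted by every variety that satisfies a nontrivial congruence identity.
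\end{abstract}

\maketitle

\section{Introduction}

Dilworth proved that every finite distributive lattice is the congruence lattice of a finite lattice. Thus, when the invariant equivalence relations of a clone form a finite lattice, a majority operation in the clone forces this lattice to be distributive, and forces nothing more. Dilworth's theorem survives the passage to infinite sets only in part. Every distributive algebraic lattice with at most $\aleph_1$ compact elements is the congruence lattice of a lattice \cite{huhn}. But Wehrung \cite{clp} found a distributive algebraic lattice that is not, and R\r{u}\v{z}i\v{c}ka \cite{ruzicka} found one with $\aleph_2$ compact elements.

Kearnes and Szendrei \cite{ks} introduced ultralocal closure as a tool for carrying theorems about clones from finite to infinite sets. Their model was Vaggione's theorem \cite{vaggione} that a clone with a near unanimity operation can be recovered from invariant relations of bounded arity on ultrapowers. Here we approach the passage from finite to infinite from the side of the relations: we prescribe the lattice of invariant equivalence relations, and ask which operations the clone can contain.

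Let $\UU$ be a nontrivial idempotent variety, regarded as a Maltsev condition. Call a lattice \emph{$\UU$-representable} if it is isomorphic to the congruence lattice of an algebra with a term reduct in $\UU$. One may equally require the clone of the algebra to be locally or ultralocally closed, since these closures do not change the congruences. It turns out that only two things can happen.
\begin{itemize}
\item If $\UU$ is interpretable in semilattices, then every distributive algebraic lattice is $\UU$-representable.
\item Otherwise, those with at most $\aleph_1$ compact elements are $\UU$-representable, but one with $\aleph_2$ compact elements, the same for all $\UU$, is not.
\end{itemize}

The closest earlier results are these. R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung \cite{rtw} showed that algebras with permuting congruences do not represent all distributive algebraic lattices. The method of \cite{clp} gives the same conclusion for algebras with a compatible join semilattice structure that has a largest element. T\r{u}ma and Wehrung \cite{bowtie} found a \emph{diagram} of finite Boolean semilattices that cannot be lifted in any variety satisfying a nontrivial congruence identity. These papers leave open whether there is a single lattice with the corresponding property. The question is raised for congruence distributive varieties in \cite{rtw}, and for majority algebras in \cite{issues,ploscica}.

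The main results of the paper are the following.
\begin{enumerate}
\item A nilpotence theorem for idempotent terms, which needs no hypothesis on the variety (Theorem~\ref{thm-nil}).
\item A distributive algebraic lattice with $\aleph_2$ compact elements that is not a congruence lattice in any variety satisfying a nontrivial congruence identity (Theorem~\ref{thm-main}). This class of varieties is much larger than the modular one. For example, it contains all congruence join semidistributive varieties and all locally finite varieties omitting types $\mathbf 1$ and $\mathbf 5$; see \cite{kk}.
\item The classification of idempotent Maltsev conditions described above (Theorem~\ref{thm-class}).
\end{enumerate}

\section{Preliminaries}

In what follows $S$ and $T$ denote join semilattices with $0$. Such a semilattice $T$ is \emph{distributive} if its ideal lattice $\Id T$ is distributive. Every distributive algebraic lattice is isomorphic to $\Id T$, where $T$ is its semilattice of compact elements.

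We use semilattice-valued distances, as in \cite{rtw}. A \emph{$T$-distance} on an algebra $\al A$ is a symmetric map $\delta\colon A^2\to T$ that vanishes exactly on the diagonal and satisfies
\[
\delta(x,z)\le\delta(x,y)\vee\delta(y,z),\qquad
\delta\bigl(f(\bar x),f(\bar y)\bigr)\le\bigvee_i\delta(x_i,y_i)
\]
for every basic operation $f$, hence for every polynomial $f$. It restricts to a $T$-distance on every subalgebra of every reduct. If $\Con\al A\cong\Id T$, then assigning to each pair the congruence it generates gives a $T$-distance.

We need the following theorem of Kearnes and Kiss.

\begin{thm}[{\cite[Theorems 5.28 and 7.15]{kk}}]\label{thm-kk}
The following are equivalent for a variety $\mathcal V$.
\begin{enumerate}
\item[(a)] $\mathcal V$ satisfies a nontrivial congruence identity.
\item[(b)] $\mathcal V$ satisfies an idempotent Maltsev condition that fails in semilattices.
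\item[(c)] $\mathcal V$ has terms $f_0,\dots,f_{2m+1}$ satisfying
\begin{align*}
&f_0(x,y,u,v)\approx x,\qquad f_{2m+1}(x,y,u,v)\approx v,\\
&f_i(x,y,y,y)\approx f_{i+1}(x,y,y,y)&&(i\text{ even}),\\
&f_i(x,x,y,y)\approx f_{i+1}(x,x,y,y)&&(i\text{ odd}),\\
&f_i(x,y,x,y)\approx f_{i+1}(x,y,x,y)&&(i\text{ odd}).
\end{align*}
\end{enumerate}
\end{thm}

The identities in (c) make each $f_i$ idempotent. For an idempotent variety, (b) says that the variety is not \emph{interpretable in semilattices}: its operations cannot be replaced by semilattice terms so that all its identities hold. This follows by compactness, as there are finitely many semilattice term operations of each arity.

We multiply binary terms by the rule $(ss')(x,y)=s(x,s'(x,y))$, and write $s_x$ for the map $y\mapsto s(x,y)$. A binary term $s$ \emph{vanishes} on $\al A$ if $\al A$ satisfies $s(x,y)\approx x$. A set of binary terms is \emph{nilpotent} on $\al A$ if, for some $r$, every product of $r$ of its members vanishes on $\al A$.

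Let $t(x,u_1,\dots,u_m)$ be an idempotent term. Its \emph{coefficients} are the binary terms $t(x,x,\dots,y,\dots,x)$ with $y$ in exactly one of the last $m$ places. Its \emph{sum} is $t(x,y,\dots,y)$. Put
\[
t^{(1)}=t,\qquad
t^{(r+1)}=t\bigl(x,t^{(r)}(x,\bar u_1),\dots,t^{(r)}(x,\bar u_m)\bigr),
\]
where the tuples of variables $\bar u_i$ are disjoint. The sum of $t^{(r)}$ is the $r$-th power of the sum of $t$. Each coefficient of $t^{(r)}$ is a product of $r$ coefficients of $t$.

Finally, we recall two free set theorems, due to Kuratowski \cite{kuratowski} and L\'az\'ar respectively. Both can be found in \cite{ehmr}.

\begin{thm}\label{thm-free}
Let $|K|=\aleph_2$.
\begin{enumerate}
\item If a finite set $\Phi\{k,l\}$ is assigned to each two-element subset of $K$, then there are three distinct elements of $K$, none of which lies in the set assigned to the other two.
\item If a finite set $\Phi(k)$ not containing $k$ is assigned to each $k\in K$, then there is $K'\subseteq K$ of size $\aleph_2$ with $\Phi(k)\cap K'=\emptyset$ for all $k\in K'$.
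\end{enumerate}
\end{thm}

\section{A distributive semilattice}

In this section we construct the semilattice $S$ whose ideal lattice is our example. Like the semilattice in \cite{clp}, it is built freely from many decompositions $1=a_k^0\vee a_k^1$.

Fix a set $\Omega$ of size $\aleph_2$. Homomorphisms between bounded semilattices are to preserve $\vee$, $0$ and $1$. A \emph{state} is a homomorphism to $\mathbf 2=\{0,1\}$.

\begin{lm}\label{lm-S}
There is a bounded distributive semilattice $S$ of size $\aleph_2$, with finite sets $\supp(e)\subseteq\Omega$ $(e\in S)$, elements $a_k^i$, and endomorphisms $\rho_k^i$ $(k\in\Omega,\ i<2)$, such that the following hold.
\begin{enumerate}
\item $a_k^0\vee a_k^1=1$ and $\rho_k^i(a_k^i)=0$.
\item $\supp(\rho_k^i(e))\subseteq\supp(e)\setminus\{k\}$, and $\rho_k^i(e)=e$ if $k\notin\supp(e)$.
\item $\rho_k^i\rho_l^j=\rho_l^j\rho_k^i$ if $k\ne l$.
\item For every state $h$ and all distinct $\alpha,\beta,\gamma\in\Omega$ there is a state $g$ with
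\[
g(e)=\begin{cases}
h\rho_\alpha^0\rho_\beta^0(e)\vee h\rho_\alpha^1\rho_\beta^1(e)&\text{if }\gamma\notin\supp(e),\\
h\rho_\beta^0\rho_\gamma^0(e)\vee h\rho_\beta^1\rho_\gamma^1(e)&\text{if }\alpha\notin\supp(e),\\
h\rho_\alpha^0\rho_\gamma^1(e)\vee h\rho_\alpha^1\rho_\gamma^0(e)&\text{if }\beta\notin\supp(e).
\end{cases}
\]
\end{enumerate}
\end{lm}

\begin{proof}
We define a direct system of finite Boolean algebras $S_X$, for finite $X\subseteq\Omega$, and semilattice homomorphisms $\iota_{YX}\colon S_Y\to S_X$, for $Y\subseteq X$. Let $S_\emptyset=\mathbf 2$, and let $S_{\{k\}}$ have two atoms $a_k^0,a_k^1$. A family of maps on the $S_Y$ is \emph{coherent} if it commutes with the maps $\iota$. For $|X|\ge2$, let $S_X$ be the power set of the set of all coherent families $w=(w_Y)_{Y\subsetneq X}$ of states $w_Y\colon S_Y\to\mathbf 2$. Put $\iota_{YX}(e)=\{w:w_Y(e)=1\}$. Then:
\begin{enumerate}
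\item[$(*)$] If $|X|\ge2$ and $B$ is a finite Boolean algebra, every coherent family of semilattice homomorphisms $S_Y\to B$ $(Y\subsetneq X)$ is induced by a unique Boolean homomorphism $S_X\to B$.
\end{enumerate}
Indeed, it suffices to treat $B=\mathbf 2$. The Boolean homomorphisms $S_X\to\mathbf 2$ are the evaluations at the points $w$, and evaluation at $w$ induces the family $w$.

Define Boolean homomorphisms $\rho_k^i\colon S_X\to S_{X\setminus\{k\}}$, commuting with the maps $\iota$, by recursion on $|X|$. If $k\notin X$, take the identity. If $X=\{k\}$, send $a_k^i$ to $0$ and $a_k^{1-i}$ to $1$. Otherwise use $(*)$. These maps show that every $\iota_{YX}$ has a left inverse. So we may form the directed union $S$ of the semilattices $S_X$. It is distributive, has size $\aleph_2$, and each $\rho_k^i$ acts on it.

Let $\supp(e)$ be the intersection of all $X$ with $e\in S_X$. Now (1) and (2) are clear. Statement (3) is trivial on $S_X$ unless $k,l\in X$, and then it follows by induction from the uniqueness in $(*)$.

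If two of the formulas in (4) apply to $e$, then both give $h\rho_\xi^0(e)\vee h\rho_\xi^1(e)$, where $\xi$ is the remaining index. Hence they define a coherent family of states on those $S_X$ for which $\{\alpha,\beta,\gamma\}\not\subseteq X$. Extend this family to all $S_X$ by recursion, using $(*)$.
\end{proof}

From now on $S$ denotes this semilattice. Let $\al A$ be an algebra with an $S$-distance $\delta$. Each state $g$ gives a congruence of $\al A$, defined by
\[
x\equiv y\pmod g\quad\Longleftrightarrow\quad g\delta(x,y)=0.
\]
A \emph{$(g,k)$-path} of \emph{length} $n$ and \emph{parity} $\varepsilon\in\{0,1\}$ is a sequence $z_0,\dots,z_n$ in $A$ with
\[
z_l\equiv z_{l+1}\pmod{g\rho_k^{\varepsilon+l}}\qquad(l<n),
\]
where superscripts are read modulo $2$. Repeating the last entry lengthens a path. We write $\ell_g(x,y)\le n$ if there is a $(g,k)$-path of length $n$ from $x$ to $y$ for $\aleph_2$ indices $k$. When $g$ is the state that sends every nonzero element to $1$, congruence modulo $g$ is equality, and we write simply \emph{$k$-path} and $\ell(x,y)$.

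The next lemma is a version of the argument against permutability in \cite{ptw,rtw}.

\begin{lm}\label{lm-two}
If $\ell_h(x,y)\le2$, then $x\equiv y\pmod h$.
\end{lm}

\begin{proof}
After interchanging $x$ and $y$ if necessary, we have, for $\aleph_2$ indices $k$, elements $w_k$ with $x\equiv w_k\pmod{h\rho_k^0}$ and $w_k\equiv y\pmod{h\rho_k^1}$. Let $\Phi\{k,l\}$ be the union of the supports of the distances among $x,y,w_k,w_l$. Choose $\alpha,\beta,\gamma$ by Theorem~\ref{thm-free}(1), and $g$ by Lemma~\ref{lm-S}(4).

For distinct $k,l\in\{\alpha,\beta,\gamma\}$ and either $j$, the element $w_k$ is congruent to $x$ modulo $h\rho_k^0\rho_l^j$ and to $y$ modulo $h\rho_k^1\rho_l^j$. The first two formulas for $g$ therefore give $w_\alpha\equiv w_\beta\equiv w_\gamma\pmod g$. By the third formula,
\[
x\equiv w_\alpha\equiv w_\gamma\equiv y\pmod{h\rho_\alpha^0\rho_\gamma^1}.
\]
Since $\alpha,\gamma\notin\supp\delta(x,y)$, this says that $h\delta(x,y)=0$.
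\end{proof}

\section{Nilpotent terms}

Paths of length greater than $2$ need not collapse. This section shows that their endpoints are collapsed by a power of any term that is a sum of vanishing coefficients.

\begin{thm}\label{thm-nil}
Let $\al A$ be an idempotent algebra with an $S$-distance. Let $t(x,u_1,\dots,u_m)$ be a term whose coefficients vanish on $\al A$, and let $s$ be its sum. For every $n$ there is an $r\ge1$ such that, for all states $h$ and all $x,y\in A$,
\[
\ell_h(x,y)\le n\quad\Longrightarrow\quad s_x^r(y)\equiv x\pmod h.
\]
\end{thm}

\begin{proof}
We use induction on $n$. The case $n\le2$ is Lemma~\ref{lm-two}, so let $n\ge3$. If $r$ works for $n-1$, we replace $t$ by $t^{(r)}$ and $s$ by $s^r$. Thus we may assume that
\begin{equation}\label{eq-ih}
\ell_g(x,y)\le n-1\quad\Longrightarrow\quad s_x(y)\equiv x\pmod g
\end{equation}
for all $g,x,y$. The properties in Lemma~\ref{lm-S} are unchanged when the superscripts $0$ and $1$ are interchanged. So it is enough to treat pairs that are joined, for $\aleph_2$ indices, by paths of length $n$ and parity $0$.

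For $o,y\in A$ let
\[
H(o,y)=\{q(o,y): q\text{ is a binary polynomial with }q(w,w)=w\text{ for all }w\}.
\]
This set contains $o$ and $y$. If $y'\in H(o,y)$, then $H(o,y')\subseteq H(o,y)$, by composition of polynomials.

A \emph{tower of height $j$} consists of elements $o,y_0,\dots,y_j\in A$, a set $K\subseteq\Omega$ of size $\aleph_2$, and sequences
\[
o=z^k_{i,0},\ z^k_{i,1},\ \dots,\ z^k_{i,n}=y_i\qquad(k\in K,\ i\le j)
\]
with the following two properties, where $H_i=H(o,y_i)$.
\begin{enumerate}
\item[(T1)] If $i\ge1$, then every $z^k_{i,l}$ lies in $H_{i-1}$.
\item[(T2)] Every element $\rho_k^l\delta(z^k_{i,l},z^k_{i,l+1})$ has support disjoint from $K$.
\end{enumerate}
By (T1) we have $H_0\supseteq\dots\supseteq H_j$. We put $c_i^k=z^k_{i,1}$.

A state $g$ is \emph{admissible} for the tower if it vanishes on all the elements in (T2). Equivalently, each sequence with superscript $k$ is a $(g,k)$-path of parity $0$. If $h$ is admissible, then by (T2) so is $h\rho_k^i$ for $k\in K$. So is any state obtained from $h$ by Lemma~\ref{lm-S}(4) with $\alpha,\beta,\gamma\in K$.

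Our first claim lets us replace the single element $c_i^k$ by arbitrary, independently chosen elements of $H_i$.

\begin{clm}\label{clm-transfer}
In a tower, let $g$ be admissible, let $F$ be a polynomial, and let $\bar u$ be a tuple from $H_i$. For all but at most $\aleph_1$ indices $k\in K$,
\[
F(c_i^k,\dots,c_i^k)\equiv o\pmod{g\rho_k^1}
\quad\Longrightarrow\quad s_oF(\bar u)\equiv o\pmod g.
\]
\end{clm}

We call an index $k\in K$ \emph{good for} $(g,i,F,\bar u)$ if this implication holds.

\begin{proof}[Proof of Claim~\ref{clm-transfer}]
It suffices to prove the conclusion when the premise holds for $\aleph_2$ indices $k$. Write $u_a=q_a(o,y_i)$ with $q_a(w,w)=w$, and let $q(w,w')=F(q_1(w,w'),q_2(w,w'),\dots)$. For such a $k$, abbreviate $z^k_{i,l}$ to $z_l$. We have
\[
o\equiv q(z_1,z_1)\equiv q(z_1,z_2)\pmod{g\rho_k^1},\qquad
q(z_1,z_2)\equiv q(z_0,z_3)\pmod{g\rho_k^0}.
\]
Hence
\[
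o,\ q(z_1,z_2),\ q(z_0,z_3),\ q(z_0,z_4),\ \dots,\ q(z_0,z_n)=F(\bar u)
\]
is a $(g,k)$-path of length $n-1$. Now apply \eqref{eq-ih}.
\diamondqed
\end{proof}

Call a binary term $b$ \emph{null} if there is a $j$ such that, in every tower of height $j$, we have $b(o,u)\equiv o\pmod g$ for all $u\in H_j$ and all admissible $g$. Every larger $j$ then has the same property, since an initial part of a tower is a tower. Call $b$ \emph{negligible} if $s^pb$ is null for some $p$.

The use of three indices in the next claim is modelled on Wehrung's Evaporation and Erosion Lemmas \cite{clp}. Claim~\ref{clm-transfer} takes the place of the associative and commutative laws used there.

\begin{clm}\label{clm-product}
Let $D_1,\dots,D_n$ be ternary terms such that $\al A$ satisfies $D_l(x,x,v)\approx x$ and each $D_l(x,y,x)$ is null. Then the term
\[
D_1\bigl(x,y,D_2(x,y,\dots D_n(x,y,y)\dots)\bigr)
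\]
is negligible.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-product}]
Let $j$ witness that all the terms $D_l(x,y,x)$ are null. Take a tower of height $J=j+n+1$, an admissible state $h$, and $u\in H_J$. Write $w*_lv=D_l(o,w,v)$ and
\[
Q(u_1,\dots,u_n;v)=u_1*_1\bigl(u_2*_2(\cdots(u_n*_nv)\cdots)\bigr).
\]
We will show that $s_o^{n+2}Q(u,\dots,u;u)\equiv o\pmod h$.

Fix a polynomial $q$ with $q(w,w)=w$ and $u=q(o,y_J)$. For $\alpha,\beta,\gamma\in K$, put
\[
v_l=q(o,z^\gamma_{J,l}),\qquad
w_l=\begin{cases}c_J^\alpha&\text{if $l$ is odd},\\ c_J^\beta&\text{if $l$ is even}.\end{cases}
\]
Then $v_0=o$ and $v_n=u$. For $1\le l\le n$ and $k\in K$, put
\begin{gather*}
G_{l,k}(v)=w_l*_l\bigl(c*_{l+1}(\cdots(c*_nv)\cdots)\bigr),\quad\text{where }c=c^k_{j+l+1},\\
e_{l,k}=\delta\bigl(G_{l,k}(v_{l-1}),G_{l,k}(v_l)\bigr).
\end{gather*}
Here $G_{n,k}(v)=w_n*_nv$. The definition of $e_{l,k}$ does not involve $\beta$ when $l$ is odd, and does not involve $\alpha$ when $l$ is even.

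We first choose distinct $\alpha,\beta,\gamma\in K$ so that the following hold.
\begin{enumerate}
\item[(a)] $\alpha$ is good for $(h,J,F,u)$, where $F(w)=s_o^{n+1}Q(w,u,w,u,\dots;u)$.
\item[(b)] $\beta$ is good for $(h\rho_\alpha^1,J,F',u)$, where $F'(w)=s_o^{n}Q(c_J^\alpha,w,c_J^\alpha,w,\dots;u)$.
\item[(c)] For each odd $l$ there are $\aleph_2$ indices $k\in K$ with $\beta\notin\supp(e_{l,k})$.
\item[(d)] For each even $l$ there are $\aleph_2$ indices $k\in K$ with $\alpha\notin\supp(e_{l,k})$.
\item[(e)] $\gamma\notin\supp\delta\bigl(o,s_o^nQ(w_1,\dots,w_n;u)\bigr)$.
\end{enumerate}
For this, note that for any family $(e_k)_{k\in K}$ in $S$, only finitely many indices belong to $\supp(e_k)$ for all but at most $\aleph_1$ values of $k$. Otherwise some $e_k$ would have infinite support.

Take disjoint sets $K_0,K_1\subseteq K$ of sizes $\aleph_0$ and $\aleph_1$, such that every $\alpha\in K_1$ satisfies (a). Choose $\beta\in K\setminus(K_0\cup K_1)$ so that (b) and (c) hold for all $\alpha\in K_1$ and $\gamma\in K_0$. This excludes at most $\aleph_1$ indices. Next choose $\alpha\in K_1$ so that (d) holds for all $\gamma\in K_0$. This excludes countably many indices. Finally choose $\gamma\in K_0$ satisfying (e).

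Let $g$ be the state given by Lemma~\ref{lm-S}(4). We now choose distinct indices $k_n,k_{n-1},\dots,k_0\in K\setminus\{\alpha,\beta,\gamma\}$, in this order, and put
\[
g_n=g,\qquad g_{l-1}=g_l\rho^1_{k_{l-1}},\qquad \tilde c_l=c^{k_l}_{j+l+1}.
\]
All the states $g_l$ are admissible, and $w_l,\tilde c_l\in H_{j+l}$. For $1\le l\le n$ we require that $k_l$ be one of the $\aleph_2$ indices in (c) or (d), according to the parity of $l$. We also require that $k_{l-1}$ be good for $\bigl(g_l,j+l,F_l,(w_l,\tilde c_l,\dots,\tilde c_l)\bigr)$, where
\[
F_l(u_l,\dots,u_n)=s_o^{l-1}Q(w_1,\dots,w_{l-1},u_l,\dots,u_n;v_{l-1}).
\]
The second requirement depends only on earlier choices and excludes at most $\aleph_1$ indices. So both can be met.

We prove by induction on $l=0,\dots,n$ that
\begin{equation}\label{eq-step}
s_o^lQ(w_1,\dots,w_l,\tilde c_l,\dots,\tilde c_l;v_l)\equiv o\pmod{g_l}.
\end{equation}
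For $l=0$ this holds because $v_0=o$ and $\tilde c_0\in H_j$. Let $l\ge1$. The statement for $l-1$ reads $F_l(\tilde c_{l-1},\dots,\tilde c_{l-1})\equiv o\pmod{g_l\rho^1_{k_{l-1}}}$. As $k_{l-1}$ is good, we get \eqref{eq-step} with $v_{l-1}$ in place of $v_l$. It remains to show that $g_l(e)=0$ for $e=e_{l,k_l}$.

Write $g_l=g\sigma$, where $\sigma$ is the product of the maps $\rho^1_{k_i}$ with $l\le i<n$. If $l$ is odd, then $\beta\notin\supp(\sigma(e))$, so
\[
g_l(e)=(h\sigma\rho_\gamma^1)\rho_\alpha^0(e)\vee(h\sigma\rho_\alpha^1)\rho_\gamma^0(e).
\]
If $l$ is even, then $\alpha\notin\supp(\sigma(e))$, so
\[
g_l(e)=(h\sigma\rho_\gamma^0)\rho_\beta^0(e)\vee(h\sigma\rho_\beta^1)\rho_\gamma^1(e).
\]
The states in parentheses are admissible. In either case, modulo the state in the first joinand we have $w_l\equiv o$, so all values of $G_{l,k_l}$ are congruent to $o$. Modulo the state in the second joinand we have $v_{l-1}\equiv v_l$. Both joinands are therefore $0$, and \eqref{eq-step} follows.

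By (e), the case $l=n$ of \eqref{eq-step} gives
\[
s_o^nQ(w_1,\dots,w_n;u)\equiv o\pmod{h\rho_\alpha^1\rho_\beta^1}.
\]
Applying (b) and then (a), we obtain $s_o^{n+2}Q(u,\dots,u;u)\equiv o\pmod h$.
\diamondqed
\end{proof}

For $1\le a\le m$ let
\[
d_a(x,y,v)=t(x,\underbrace{y,\dots,y}_{a-1},v,x,\dots,x),\qquad b_a(x,y)=d_a(x,y,y),
\]
and let $b_0(x,y)=x$. Then $b_m=s$ and $d_a(x,y,x)=b_{a-1}(x,y)$. Since the coefficients of $t$ vanish, $\al A$ satisfies $d_a(x,x,v)\approx x$.

\begin{clm}\label{clm-neg}
Some power of $s$ is null.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-neg}]
Suppose that $b$ is a binary term that is not negligible. Then $b_0b$ is negligible and $b_mb=sb$ is not. Choose $a$ and $p$ such that $s^pb_{a-1}b$ is null and $b_ab$ is not negligible. The term
\[
D(x,y,v)=s_x^p\,d_a\bigl(x,b(x,y),v\bigr)
\]
satisfies the hypotheses of Claim~\ref{clm-product}, and $D(x,y,b(x,y))=(s^pb_ab)(x,y)$ is not negligible.

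If no power of $s$ were null, we could apply this step $n$ times, starting from $b(x,y)=y$. The resulting term would contradict Claim~\ref{clm-product}.
\diamondqed
\end{proof}

Let $s^{p_0}$ be null, with $p_0\ge1$, and let the height $j$ witness this. Put $r_j=p_0$ and $r_{i-1}=mr_i+1$ for $1\le i\le j$. We finish by showing that $r=r_0$ works.

Suppose not. Then there are $o,y_0$ and $h$ with $s_o^{r_0}(y_0)\not\equiv o\pmod h$, and there are $(h,k)$-paths $(z^k_{0,l})_{l\le n}$ of parity $0$ from $o$ to $y_0$ for $\aleph_2$ indices $k$. We construct elements $y_i$ with $s_o^{r_i}(y_i)\not\equiv o\pmod h$ for $i\le j$.

Given $y_{i-1}$, let $a$ be least such that $s_o^{ar_i}b_a(o,y_{i-1})\not\equiv o\pmod h$. This holds for $a=m$ and fails for $a=0$. Put
\[
\psi_i(v)=s_o^{(a-1)r_i}d_a(o,y_{i-1},v),\qquad y_i=\psi_i(y_{i-1}).
\]
Then $y_i$ is as required, and $\psi_i(o)\equiv o\pmod h$. The identity $d_a(x,x,v)\approx x$ shows that $\psi_i(A)\subseteq H(o,y_{i-1})$.

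Put $z^k_{i,0}=o$ and $z^k_{i,l}=\psi_i(z^k_{i-1,l})$ for $l\ge1$. These sequences satisfy (T1). They are $(h,k)$-paths of parity $0$, once we discard the finitely many $k$ in the supports of the distances $\delta(o,\psi_i(o))$. By Lemma~\ref{lm-S}(2) and Theorem~\ref{thm-free}(2), we can shrink the set of indices so that (T2) holds. We now have a tower of height $j$ for which $h$ is admissible, while $y_j\in H_j$ and $s_o^{p_0}(y_j)\not\equiv o\pmod h$. This contradicts the choice of $j$.
\end{proof}

\section{Varieties satisfying congruence identities}

We now prove the nonrepresentation theorem.

\begin{thm}\label{thm-main}
The distributive algebraic lattice $\Id S$, which has $\aleph_2$ compact elements, is not isomorphic to the congruence lattice of any algebra in a variety that satisfies a nontrivial congruence identity.
\end{thm}

Fix $m$, and let $\HH$ be the idempotent variety with operations $f_0,\dots,f_{2m+1}$ defined by the identities of Theorem~\ref{thm-kk}(c). In this section terms are taken modulo the identities of $\HH$.

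For $\al A\in\HH$ with an $S$-distance, let $\theta_k^i$ be the congruence defined by $\rho_k^i\delta(x,y)=0$. Call $\al A$ \emph{connected} if $\theta_k^0\vee\theta_k^1=A^2$ for every $k\in\Omega$. Call a subalgebra $\al N$ \emph{bounded in} $\al A$ if there is an $n$ such that $\ell(x,y)\le n$ for all $x,y\in N$, the paths being taken in $\al A$.

The plan is to pass nilpotence along the sequence of terms $f_i(x,y,y,y)$, moving to a smaller connected algebra at each step. Theorem~\ref{thm-nil} passes nilpotence from coefficients to their sum. The next lemma goes in the opposite direction. For a set $\Sigma$ of binary terms, put
\[
\Sigma^-=\{t(x,x,y): t\text{ is a ternary term with }t(x,y,y)\in\Sigma\}.
\]
This operation is suggested by the derivative of a set of identities in \cite{dks}.

\begin{lm}\label{lm-down}
If $\Sigma$ is nilpotent on $\al A$ and $\al N$ is bounded in $\al A$, then $\Sigma^-$ is nilpotent on $\al N$.
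\end{lm}

\begin{proof}
Suppose that all products of $r$ members of $\Sigma$ vanish on $\al A$. If $x,z_1,\dots,z_n$ is a $k$-path with $n\ge3$, then so is
\[
x,\ t(x,z_1,z_1),\ t(x,z_1,z_2),\ t(x,x,z_3),\ \dots,\ t(x,x,z_n).
\]
Thus we can apply any member of $\Sigma^-$ to the last entry, while a member of $\Sigma$ is applied to $z_1$. After $r$ such steps the first two entries are both $x$, and deleting one of them leaves a $k$-path of length $n-1$. So if $\ell(x,y)\le n$ and $b$ is a product of $r(n-2)$ members of $\Sigma^-$, then $\ell(x,b(x,y))\le2$. By Lemma~\ref{lm-two}, $b(x,y)=x$.
\end{proof}

To find bounded subalgebras we need a purely algebraic lemma. For $\al A\in\HH$, let $\Delta$ be the congruence of $\al A^2$ generated by all pairs of diagonal elements. Let $\al B$ be $\al A^2/\Delta$, expanded by a constant $0$ for the class of the diagonal and by the unary operation $p\mapsto p'$ induced by interchanging coordinates.

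\begin{lm}\label{lm-terms}
The algebra $\al B$ has binary terms $q_1,\dots,q_d$ such that, for all $p\in B$,
\[
q_1(p,p)=0,\qquad q_i(0,p)=q_{i+1}(p,p)\quad(1\le i<d),\qquad q_d(0,p)=p.
\]
\end{lm}

\begin{proof}
Let $\al F$ be free in $\HH$ on $x,y$. By idempotence, $\al F^2$ is generated by $\hat x=(x,x)$, $\hat y=(y,y)$, $\xi=(x,y)$ and $(y,x)$. Let $\preceq$ be the least compatible quasiorder of $\al F^2$ in which each diagonal element lies below every element, and let $\sim$ be the congruence ${\preceq}\cap{\succeq}$. The set $E=\{\pi:\pi\preceq\hat x\}$ is the $\sim$-class containing the diagonal. If the value of a term lies in $E$, it stays in $E$ when any arguments are replaced by diagonal elements.

As a relation on $F$, the set $E$ is transitive. Indeed, let $(a,b),(b,c)\in E$ and put
\[
\pi_i=f_i\bigl((a,c),(a,b),(b,c),(b,b)\bigr)=\bigl(f_i(a,a,b,b),f_i(c,b,c,b)\bigr).
\]
For odd $i$ we have $\pi_i=\pi_{i+1}$. For even $i$ we have $\pi_i\sim\pi_{i+1}$, because the last three arguments are $\sim$-related. Hence $(a,c)\sim(b,b)$.

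Next we show by induction that $f_i(\hat x,\xi,\xi,\xi)\in E$ for all $i$. Only the step from an odd $i$ needs proof. Replacing arguments by $\hat x$ and using the identities, we find that $f_{i+1}(\hat x,\hat x,\xi,\xi)$ and $f_{i+1}(\hat x,\xi,\hat x,\xi)$ lie in $E$. From the second of these, so does $f_{i+1}(\hat x,\xi,\hat y,\hat y)$. Thus $E$ contains
\[
\bigl(x,f_{i+1}(x,x,y,y)\bigr)\quad\text{and}\quad\bigl(f_{i+1}(x,x,y,y),f_{i+1}(x,y,y,y)\bigr),
\]
and transitivity completes the step. For $i=2m+1$ we get $\xi\preceq\hat x$.

Consequently there is a sequence $\hat x=\zeta_0,\dots,\zeta_d=\xi$ with $\zeta_{i-1}=P_i(\eta_i)$ and $\zeta_i=P_i(\omega_i)$, where $P_i$ is a unary polynomial of $\al F^2$, $\eta_i\in F^2$, and $\omega_i$ is diagonal. For $p=(a,b)/\Delta$, the substitution $x\mapsto a$, $y\mapsto b$ gives a homomorphism $\al F^2\to\al A^2/\Delta$ that sends the four generators to $0,0,p,p'$.

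Express $\eta_i$ and the parameters of $P_i$ as terms in the four generators. Obtain $q_i(v,w)$ from $P_i(\eta_i)$ by substituting $0,0,v,v'$ for the generators in $\eta_i$, and $0,0,w,w'$ for those in the parameters. Then $q_i(p,p)$ is the image of $\zeta_{i-1}$ and $q_i(0,p)$ is the image of $\zeta_i$.
\end{proof}

\begin{lm}\label{lm-bounded}
If $\al A\in\HH$ has an $S$-distance and is nontrivial and connected, then it has a nontrivial connected subalgebra that is bounded in $\al A$.
\end{lm}

\begin{proof}
Let $\tau_k=\theta_k^0\circ\theta_k^1\circ\theta_k^0$. Call a polynomial \emph{bounded} if, for some $c\in A$ and some $n$, its range lies in the set $\{a:(c,a)\in\tau_k^n\}$ for $\aleph_2$ indices $k$. These sets are subuniverses, by idempotence. So the range of a bounded polynomial generates a subalgebra $\al N$ that is bounded in $\al A$.

This subalgebra is also connected. Any two elements of the range are joined by a $k$-path inside the range, since we can change one argument at a time. For $a_1,\dots,a_p$ in the range and a term $t$, it follows that $t(a_1,\dots,a_p)$ is joined to $t(a_1,\dots,a_1)=a_1$ inside $N$.

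It therefore suffices to find a nonconstant bounded polynomial. Assume that there is none.

\begin{clm}\label{clm-constant}
If $P(u,\bar w)$ is a polynomial and $P(u,\bar a)$ is constant in $u$ for one tuple $\bar a$, then $P(u,\bar b)$ is constant in $u$ for every tuple $\bar b$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-constant}]
As $\al A$ is connected, there is an $n$ such that all pairs $(a_i,b_i)$ lie in $\tau_k^n$ for $\aleph_2$ indices $k$. Hence $P(u,\bar b)$ is bounded.
\diamondqed
\end{proof}

\begin{clm}\label{clm-diagonal}
A binary polynomial $\varphi$ that is constant on the diagonal is constant.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm-diagonal}]
For every term $t$, the polynomial $\varphi(t(u,\bar a),t(u,\bar b))$ is constant in $u$ when $\bar b=\bar a$. By Claim~\ref{clm-constant} it is constant in $u$ for every $\bar b$. So $\varphi$ is constant on the image of the diagonal under each unary polynomial of $\al A^2$. It is therefore constant on $\Delta$-classes, and induces a map $\bar\varphi\colon B\to A$.

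Fix $k$. Let $\Theta^i$ be the transitive closure of the image of $\theta_k^i\times\theta_k^i$ in $B$. It is a congruence of $\al B$, and $\bar\varphi$ maps it into $\theta_k^i$. The relation $\Theta^0\circ\Theta^1\circ\Theta^0$ is reflexive, symmetric and compatible, and its graph is connected. Let $\|p\|$ be the distance from $0$ to $p$ in this graph.

Given $p$, choose $z$ with $\|z\|\le\|p\|/2$ whose distance from $p$ is at most $\|p\|/2+1$. For the terms of Lemma~\ref{lm-terms}, compatibility gives
\[
\|q_i(0,p)\|\le\|q_i(z,z)\|+\|p\|/2+1.
\]
By induction on $i$, it follows that $\|q_i(0,p)\|\le(1-2^{-i})\|p\|+i$ for all $p$. For $i=d$ this says that $\|p\|\le d2^d$. Hence every value of $\varphi$ is $\tau_k^{d2^d}$-related to $\bar\varphi(0)$. As $k$ was arbitrary, $\varphi$ is bounded, and so constant.
\diamondqed
\end{proof}

Fix $x\in A$. We show by induction on $i$ that $f_i(x,y,y,y)=x$ for all $y\in A$. Again only the step from an odd $i$ needs proof. By Claim~\ref{clm-diagonal}, the polynomials $f_i(x,u,v,v)$ and $f_i(x,v,u,v)$ are constant. Hence
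\[
f_{i+1}(x,x,y,y)=f_{i+1}(x,y,x,y)=x\qquad\text{for all }y.
\]
By the same claim $f_{i+1}(x,u,x,v)$ is constant. By Claim~\ref{clm-constant}, $f_{i+1}(x,u,y,y)$ is then constant in $u$, so $f_{i+1}(x,y,y,y)=f_{i+1}(x,x,y,y)=x$. For $i=2m+1$ we get $y=x$ for all $y$, although $\al A$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that $\Con\al A\cong\Id S$ and that $\al A$ lies in a variety satisfying a nontrivial congruence identity. By Theorem~\ref{thm-kk}, $\al A$ has a term reduct $\al A_0\in\HH$, for a suitable $m$. The principal congruences of $\al A$ give an $S$-distance on $\al A_0$. The algebra $\al A_0$ is nontrivial, and it is connected by Lemma~\ref{lm-S}(1). By Lemma~\ref{lm-bounded} there is a sequence
\[
\al A_0\ge\al A_1\ge\al A_2\ge\cdots
\]
of nontrivial connected algebras, each bounded in the preceding one.

Let $s_i(x,y)=f_i(x,y,y,y)$. We show by induction that each $\{s_i\}$ is nilpotent on some $\al A_j$. The term $s_0$ vanishes, and $s_{i+1}=s_i$ for even $i$. So let $i$ be odd, and let $\{s_i\}$ be nilpotent on $\al A_j$.

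The set $\{s_i\}^-$ contains $f_i(x,x,y,y)$ and $f_i(x,y,x,y)$, which equal $f_{i+1}(x,x,y,y)$ and $f_{i+1}(x,y,x,y)$. Hence $(\{s_i\}^-)^-$ contains all three coefficients of $f_{i+1}$. By two applications of Lemma~\ref{lm-down}, these coefficients form a nilpotent set on $\al A_{j+2}$. Thus, for some $r$, all coefficients of $f_{i+1}^{(r)}$ vanish on $\al A_{j+2}$.

The sum of $f_{i+1}^{(r)}$ is $s_{i+1}^r$. Since $\al A_{j+3}$ is bounded in $\al A_{j+2}$, Theorem~\ref{thm-nil}, applied to $\al A_{j+2}$, shows that a power of $s_{i+1}$ vanishes on $\al A_{j+3}$. This completes the induction.

But $s_{2m+1}(x,y)=y$, and no power of this term vanishes on a nontrivial algebra.
\end{proof}

\section{$\aleph_1$ versus $\aleph_2$}

This last section shows that neither the cardinal nor the Maltsev class in Theorem~\ref{thm-main} can be improved.

\begin{thm}\label{thm-class}
Let $\UU$ be a nontrivial idempotent variety and $\kappa$ an infinite cardinal. The following are equivalent.
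\begin{enumerate}
\item[(i)] Every distributive algebraic lattice with at most $\kappa$ compact elements is $\UU$-representable.
\item[(ii)] $\kappa\le\aleph_1$, or $\UU$ is interpretable in semilattices.
\end{enumerate}
\end{thm}

The proof is given in Subsection~6.D, after two constructions. The first adapts the ladder method used in \cite{huhn,glw}. The conclusion of the second is not claimed as new. Adaricheva, Hyndman, Nation and Nishida \cite{primer} represent every distributive dually algebraic lattice by algebraic subsets closed under operators, and such lattices are dual to congruence lattices of semilattices with operators. We include a direct proof, by an induction over finite sets of the kind used in \cite{posets}.

\bigskip
\noindent
6.A. {\bf A common framework.}
Fix a distributive semilattice $T$.

\begin{lm}\label{lm-criterion}
Let $\delta$ be a $T$-distance on $\al A$ with the following properties.
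\begin{enumerate}
\item[(R1)] $\delta$ is surjective.
\item[(R2)] If $\delta(x,y)\le a\vee b$, then $x$ and $y$ are joined by a finite sequence in which each consecutive distance is below $a$ or below $b$.
\item[(R3)] If $\delta(u,v)\le\delta(x,y)$, then $(u,v)$ lies in the congruence generated by $(x,y)$.
\end{enumerate}
Then $\Con\al A\cong\Id T$.
\end{lm}

\begin{proof}
By (R1), $J\mapsto\delta^{-1}(J)$ is an order embedding of $\Id T$ into $\Con\al A$. Given a congruence $\theta$, let $J$ be the ideal generated by $\delta(\theta)$. If $\delta(u,v)\in J$, repeated use of (R2) joins $u$ to $v$ by steps whose distances lie below members of $\delta(\theta)$. By (R3), $(u,v)\in\theta$. So $\theta=\delta^{-1}(J)$.
\end{proof}

Let $I$ be an infinite lattice with finite principal ideals and with $|I|\ge|T|$. Every finite subset of $T$ lies in a finite distributive subsemilattice containing $0$ \cite[Fact~4]{pudlak}. So, by recursion, $T$ is the union of an increasing family $(T_i)_{i\in I}$ of such subsemilattices. Let $P_i$ be the set of join irreducible elements of $T_i$. They are join prime in $T_i$.

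If $\al C$ has a $T_i$-distance and $p\in P_i$, let $\al C/p$ be its quotient by the congruence $p\not\le\delta(x,y)$. Any product $\prod_{p\in P_i}\al B_p$ has the $T_i$-distance
\[
\delta(x,y)=\bigvee\{p:x_p\ne y_p\}.
\]
Embeddings $\al C/p\to\al B_p$ $(p\in P_i)$ combine into a distance preserving embedding of $\al C$ into this product.

Both constructions produce a direct system of algebras $\al A_i$ with $T_i$-distances, linked by embeddings of this kind. New unary operations are introduced along the way. An operation $f$ introduced at stage $\lambda(f)\in I$ acts on $\al A_i$ for all $i\ge\lambda(f)$. The directed union carries all these operations and has a $T$-distance.

\bigskip
\noindent
6.B. {\bf Small lattices.}

\begin{lm}\label{lm-small}
If $|T|\le\aleph_1$, then $\Id T$ is $\UU$-representable for every nontrivial idempotent variety $\UU$.
\end{lm}

\begin{proof}
By \cite{ditor}, we may take $I$ of size $\aleph_1$ such that each element has at most two lower covers. Fix a nontrivial $\al U\in\UU$ and $o\in U$. Call a map between finite powers of $\al U$ \emph{standard} if each of its coordinates is a projection or the constant $o$. By idempotence, standard maps are homomorphisms.

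Standard embeddings $\al U^W\to\al U^{W'}$ correspond to surjections $W'\cup\{*\}\to W\cup\{*\}$ that fix $*$. Taking the fibre product of two such surjections shows that two standard embeddings with a common domain have an amalgam by standard embeddings. In this amalgam the two images meet exactly in the image of the common domain.

We construct each $\al A_i$ as a full product $\prod_{p\in P_i}\al B_p$ of nontrivial finite powers of $\al U$, with standard embeddings between the $\al A_i$. For the least $i$, let every $\al B_p$ be $\al U$.

Now let $i$ have lower covers $j,j'$, possibly equal, and let $p\in P_i$. The quotient $\al A_j/p$ is the product of the factors of $\al A_j$ whose indices lie above $p$. The induced embeddings of $\al A_{j\wedge j'}/p$ into $\al A_j/p$ and $\al A_{j'}/p$ are standard. Let $\al B_p$ be an amalgam as above, with an extra coordinate if it would otherwise be trivial.

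An old unary operation that acts on both $\al A_j/p$ and $\al A_{j'}/p$ also acts on their intersection $\al A_{j\wedge j'}/p$. So each old operation extends to $B_p$, and we extend it arbitrarily. As new operations of $\al A_i=\prod\al B_p$, take all products of maps $B_p\to B_p$.

Conditions (R1) and (R2) hold in each $\al A_i$ for elements of $T_i$. For (R2), pass from $x$ to $y$ by first changing the coordinates $p\le a$. For (R3), let $x,y,u,v\in A_j$ with $\delta(u,v)\le\delta(x,y)$, and take $i>j$. In $A_i$, the equality $x_p=y_p$ implies $u_p=v_p$. So a new operation sends $x$ to $u$ and $y$ to $v$. Lemma~\ref{lm-criterion} now applies to the union.
\end{proof}

\bigskip
\noindent
6.C. {\bf Semilattices.}

\begin{lm}\label{lm-semilattice}
For every distributive $T$, the lattice $\Id T$ is isomorphic to the congruence lattice of a semilattice $\langle A;+\rangle$ with additional unary operations.
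\end{lm}

\begin{proof}
Let $I$ be the lattice of finite subsets of $T\times\omega$. Each unary operation $f$ will come with an element $u_f\in A_{\lambda(f)}$. We maintain the following for $j,j'\le i$ and $x,y\in A_i$.
\begin{enumerate}
\item The set $\{\delta(x,u):u\in A_j\}$ has a least element, written $|x|_j$.
\item $|x|_{j\wedge j'}\le|x|_j\vee|x|_{j'}$.
\item $|x|_j\le|x+y|_j$.
\item Let $\lambda(f)\le i$. If $\lambda(f)\le j$, then $|x|_j\le|f(x)|_j$. Otherwise $\delta(f(x),u_f)\le|f(x)|_j$.
\end{enumerate}
The first algebra has one element. Suppose that $\al A_j$ is defined for all $j<i$, and let $p\in P_i$. For $j'\le j<i$ and $x\in A_j$, we have $x/p\in A_{j'}/p$ exactly when $p\not\le|x|_{j'}$. By (2), there is a least such $j'$. So we may regard the sets $A_j/p$ $(j<i)$ as subsets of one set, with
\[
A_j/p\cap A_{j'}/p=A_{j\wedge j'}/p.
\]
Let $B_p$ be their union together with a new element $\infty$. Evaluate $+$ or an old unary operation in some $\al A_j/p$ that carries the operation and contains the arguments. If there is none, let the value be $\infty$.

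For all $j<i$ and $x,u\in A_j$, introduce an operation $f=f_{x,u}$ with $\lambda(f)=i$ and $u_f=u$. On $B_p$ it sends $x/p$ to $u/p$ and everything else to $\infty$. By (3), (4) and these definitions, for $j<i$ and $b,c\in B_p$ we have
\begin{equation}\label{eq-strict}
\begin{aligned}
b+c\in A_j/p&\ \Longrightarrow\ b,c\in A_j/p,\\
f(b)\in A_j/p&\ \Longrightarrow\
\begin{cases}b\in A_j/p&\text{if }\lambda(f)\le j,\\ f(b)=u_f/p&\text{otherwise}.\end{cases}
\end{aligned}
\end{equation}
In particular, either bracketing of a sum of three elements gives $\infty$ unless all three lie in one $A_j/p$. So $+$ is a semilattice operation on $B_p$.

Call $g\in A_j$ a \emph{$j$-gate} of $x\in\prod B_p$ if $x_p=g/p$ whenever $x_p\in A_j/p$. Let $A_i$ consist of the elements that have a $j$-gate for every $j<i$. It contains each $A_{j'}$ with $j'<i$, since a point of $A_{j\wedge j'}$ nearest to $x\in A_{j'}$ is a $j$-gate of $x$.

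The set $A_i$ is a subuniverse, by \eqref{eq-strict}. Indeed, if $g,g'$ are $j$-gates of $x,y$, then $g+g'$ is a $j$-gate of $x+y$. If $\lambda(f)\le j$, then $f(g)$ is a $j$-gate of $f(x)$. Otherwise any $j$-gate of $u_f$ is one.

For $x\in A_i$ and $j<i$, a $j$-gate shows that
\[
|x|_j=\bigvee\{p:x_p\notin A_j/p\}.
\]
Together with \eqref{eq-strict}, this gives (1)--(4). The cases with $j=i$ or $j'=i$ are trivial.

It remains to check (R1)--(R3). Let $x,y,u,v\in A_j$, let $i>j$, and let $a,b\in T_i$. Obtain $x'$ and $y'$ from $x$ and $y$ by putting $\infty$ in the coordinates $p\le a$. They lie in $A_i$, and $\delta(x,x')=\delta(y,y')=a$. If $\delta(x,y)\le a\vee b$, then $\delta(x',y')\le b$. This proves (R1) and (R2). If $\delta(u,v)\le\delta(x,y)$, then
\[
u=f_{x,u}(x),\qquad f_{x,u}(y)=f_{x,v}(y),\qquad f_{x,v}(x)=v,
\]
which proves (R3).
\end{proof}

\bigskip
\noindent
6.D. {\bf The classification.}

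\begin{proof}[Proof of Theorem~\ref{thm-class}]
If $\kappa\le\aleph_1$, then (i) holds by Lemma~\ref{lm-small}. If $\UU$ is interpretable in semilattices, then every semilattice has a term reduct in $\UU$, so (i) holds by Lemma~\ref{lm-semilattice}.

Suppose that (ii) fails. Then $\kappa\ge\aleph_2$, and $\UU$ has the terms of Theorem~\ref{thm-kk}(c). So every algebra with a term reduct in $\UU$ generates a variety satisfying a nontrivial congruence identity. By Theorem~\ref{thm-main}, $\Id S$ is not $\UU$-representable.
\end{proof}

\end{document}
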